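\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}

\title{{\LARGE\bf On strongly almost disjoint families and sticks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}{Claim}[Thm]

\newcommand{\prf}{\noindent{\bf Proof\ \ }}
\newcommand{\prfof}[1]{\noindent{\bf Proof of #1\ \ }}
\newcommand{\qedof}[1]{\mbox{}\hfill$\Box$~(#1)\par\medskip}
\newcommand{\stick}{\mathord{\ooalign{\hfil$|$\hfil\cr
  \hfil\raisebox{.9ex}{$\bullet$}\hfil\cr}}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\MA}{{\rm MA}}
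\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calJ}{{\cal J}}
\newcommand{\calN}{{\cal N}}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a countable set of regular cardinals has uncountable pcf,
then a ccc forcing of size $\aleph_1$ adds a set of $\aleph_1$ regular
cardinals, with supremum $\mu$, whose product modulo the finite sets is
$\mu^+$-directed. Applied to Gitik's counterexample to the pcf conjecture,
this gives a model of CH with $\mu^+$ uncountable subsets of $\mu$ having
pairwise finite intersections, and a model of $\stick<\stick'$. These answer
a question of Shelah and a question of Fuchino, Shelah and Soukup. We also
isolate a single pcf principle which implies $\stick=\stick'$ and whose
failure above $2^{\aleph_1}$ allows one to force $\stick<\stick'$.
\end{abstract}

\section{Introduction}

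M.\ Gitik \cite{gitik} refuted the pcf conjecture by proving the following:

\begin{Thm}[M.\ Gitik]\label{gitik}
Relative to large cardinals, it is consistent that there is a countable set
$a$ of regular cardinals above $2^{\aleph_0}$ such that $\pcf(a)$ is
uncountable.
\end{Thm}

We show that this theorem decides two combinatorial problems from the early
1990s. We know \cite{gitik} only as a preprint, and we do not reprove its
result. It is used only to obtain the consistency statements of
Corollary~\ref{con}. Everything else below is proved in ZFC from published
results.

Call a family of uncountable sets {\it strongly almost disjoint} if any two
of its members have finite intersection. Baumgartner \cite{baumgartner} showed
that $\omega_1$ can carry such a family of size $\aleph_2$ when CH fails.
Above the continuum the problem is quite different. Shelah \cite[\S6]{sh410}
considered the question whether a cardinal $\lambda>2^{\aleph_0}$ can carry a
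strongly almost disjoint family of size $\lambda^+$, and translated it into
pcf theory. His revised GCH theorem \cite{sh460} shows that the members of
such a family cannot all have size $\beth_\omega$. For members of size
$\aleph_1$ the relevant configuration is this:
\begin{quote}
$(D_\lambda)$:\ \ There is a set $X$ of $\aleph_1$ regular cardinals in
$(\aleph_1,\lambda]$ such that $\max\pcf(Z)>\lambda$ for every infinite
$Z\subseteq X$.
\end{quote}
We call such an $X$ a {\it witness}. The statement $(D_\lambda)$ is an
instance, with uncountable index set, of the hypothesis $(*)$ in
\cite[\S3]{fss1}.

The second problem concerns the stick principle. For $\lambda\geq\aleph_1$,
let $\stick_\lambda$ be the least size of a family
$\calF\subseteq[\lambda]^{\aleph_0}$ such that every uncountable subset of
$\lambda$ includes a member of $\calF$. Put
\[
\stick=\stick_{\aleph_1},\qquad
\stick'=\min\{\lambda\geq\aleph_1:\stick_\lambda=\lambda\}.
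\]
Let $\stick''$ be the least $\lambda\geq\aleph_1$ for which there are
$\lambda$ countably infinite sets such that each member of
$[\lambda]^\lambda$ includes one of them. Clearly
$\stick_\lambda\geq\max(\stick,\lambda)$, and so $\stick\leq\stick'$.
Fuchino, Shelah and Soukup asked in \cite[\S4]{fss1} whether
$\stick<\stick'$ is consistent. In \cite{fss2} they proved that equality
holds if $\stick<\aleph_{\omega_1}$. They also showed that a positive answer
to the first problem, together with CH, would give a positive answer to the
second.

Our main theorem supplies the missing configuration.

\begin{Thm}\label{main}
Let $a$ be a countable set of regular cardinals above $\aleph_2$ such that
$\pcf(a)$ is uncountable. Let $c$ consist of the first $\omega_1$ elements of
$\pcf(a)$, and let $\mu=\sup c$.
\begin{itemize}
\item[i)] Some ccc partial ordering of size $\aleph_1$ forces that a subset
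of $c$ witnesses $(D_\mu)$.
\item[ii)] If $\MA(\aleph_1)$ holds, then $c$ is a union of countably many
witnesses to $(D_\mu)$.
\end{itemize}
\end{Thm}

\begin{Cor}\label{con}
Each of the following is consistent, relative to the hypothesis of
Theorem~\ref{gitik}.
\begin{itemize}
\item[i)] CH holds, and there is a cardinal $\mu>2^{\aleph_0}$ which
satisfies $(D_\mu)$ and carries a strongly almost disjoint family of size
$\mu^+$. Moreover, ${}^{\omega_1}\mu$ contains a sequence of length $\mu^+$
which is strictly increasing modulo finite sets.
\item[ii)] $\aleph_2=\stick''<\stick<\stick'$.
\end{itemize}
\end{Cor}

In \cite{fss2} the equation $\stick=\stick'$ is placed between two weak forms
of GCH. One of them implies the equation, and the failure of the other makes
the inequality forceable. We show that one principle can play both roles:
\begin{quote}
$(T_\lambda)$:\ \ Every set of at most $\aleph_1$ regular cardinals in
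$(\aleph_1,\lambda]$ is a union of sets $c_n$, $n<\omega$, such that
$\pcf(d)\subseteq\lambda+1$ for every $n$ and every countable
$d\subseteq c_n$.
\end{quote}

\begin{Thm}\label{criterion}
Let $\lambda$ be an uncountable cardinal.
\begin{itemize}
\item[i)] If $(T_\lambda)$ holds, then
$\stick_\lambda=\max(\stick,\lambda)$. In particular,
$\stick=\lambda<\stick'$ implies that $(T_\lambda)$ fails.
\item[ii)] If $(T_\lambda)$ fails and $\lambda\geq2^{\aleph_1}$, then some
forcing extension satisfies $(D_\lambda)$ and $\stick=\lambda<\stick'$.
\end{itemize}
\end{Thm}

Let us indicate where the ideas come from. In the situation of
Theorem~\ref{main}, Shelah's localization theorem says that each uncountable
subset of $c$ has {\it some} countable subset whose pcf reaches beyond $\mu$.
We need an uncountable set for which {\it every} infinite subset does so.
Jech and Shelah \cite{js} constructed an abstract pcf-like structure on
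$\omega_1$ with a decomposition like the one in Theorem~\ref{main}\,ii).
Our theorem says that under $\MA(\aleph_1)$ the actual pcf structure must
have such a decomposition. The partial ordering is of the kind used by
Szentmikl\'ossy \cite{szentmiklossy} and Balogh \cite{balogh} to obtain
discrete subsets of locally compact spaces. Its chain condition comes here
from transitive generators and the countability of $a$. A different use of
ccc forcing to simplify pcf generators appears in \cite[\S1]{sh666}.

The proof of Theorem~\ref{criterion}\,i) uses Shelah's method of descending
approximations by characteristic functions. For the earlier sufficient
conditions see \cite{sh430,sh513} and the discussion in \cite[\S1]{fss2}.
Part ii) uses Todor\v cevi\'c's forcing with models as side conditions
\cite{todorcevic}. The forcing which finally sets the value of $\stick$ is
taken from \cite{fss2}.

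\section{A proof of the main theorem}

A set $b$ of infinite regular cardinals is {\it progressive} if
$|b|<\min b$. We write
\[
J_{\leq\lambda}[b]=\{d\subseteq b:\pcf(d)\subseteq\lambda+1\}.
\]
Recall that $\pcf(b)$ consists of regular cardinals $\geq\min b$, that
$b\subseteq\pcf(b)$, and that pcf commutes with finite unions. We use the
following theorems of Shelah about a nonempty progressive set $b$. See
\cite{shg}, or \cite[\S\S3, 4 and 6]{am}.
\begin{itemize}
\item[(P1)] $\pcf(b)$ has a largest element. If $b'\subseteq\pcf(b)$ is
progressive, then $\pcf(b')\subseteq\pcf(b)$.
\item[(P2)] Any $\lambda$ functions in $\prod b$ have a common strict upper
bound modulo $J_{\leq\lambda}[b]$.
\item[(P3)] For every $\theta\in\pcf(b)$ there is a {\it generator}
$B_\theta\subseteq b$. It satisfies $\max\pcf(B_\theta)=\theta$ and
$\theta\notin\pcf(b\setminus B_\theta)$.
\item[(P4)] If $|b|^+<\min b$, then the generators $B_\theta$ for
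$\theta\in b$ can be chosen {\it transitive}: $\sigma\in B_\theta$ implies
$B_\sigma\subseteq B_\theta$.
\end{itemize}
If $d\subseteq b$ and $\theta=\max\pcf(d)$, then
$\pcf(d\setminus B_\theta)\subseteq\theta$. Induction on $\theta$ therefore
gives:
\begin{itemize}
\item[(P5)] Every $d\subseteq b$ is covered by finitely many generators
$B_\theta$ with $\theta\in\pcf(d)$.
\end{itemize}

A set $X$ of $\aleph_1$ regular cardinals in $(\aleph_1,\lambda]$ witnesses
$(D_\lambda)$ if and only if any $\lambda$ functions in $\prod X$ have a
common strict upper bound modulo finite sets. One direction is (P2). For the
other, the existence of such bounds implies $\cf(\prod X/U)>\lambda$ for
every nonprincipal ultrafilter $U$ on $X$.

\begin{Lemma}\label{preserve}
Let $b$ be progressive, let $P$ have the $\min(b)$-cc, and let $G$ be
$P$-generic. For every sequence $(f_\alpha)_{\alpha<\lambda}\in V[G]$ of
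members of $\prod b$, there is $g\in(\prod b)^V$ such that each set
$\{\theta\in b:f_\alpha(\theta)\geq g(\theta)\}$ is contained in a member of
$J_{\leq\lambda}[b]^V$.

In particular, a witness $X$ to $(D_\lambda)$ remains a witness after any
$\min(X)$-cc forcing which preserves $\aleph_1$.
\end{Lemma}
\prf
Fix a name for the sequence, forced to be a sequence of members of
$\prod b$. In $V$, let $g_\alpha(\theta)$ be the supremum of the possible
values of $\dot f_\alpha(\theta)$. There are fewer than $\theta$ such values,
so $g_\alpha\in\prod b$. Apply (P2) in $V$ to
$(g_\alpha)_{\alpha<\lambda}$.

For the last assertion, the members of $X$ remain regular, $\lambda$ remains
a cardinal, and $J_{\leq\lambda}[X]^V$ consists of the finite subsets of $X$.
\qedof{Lemma \ref{preserve}}

Now fix $a$, $c$ and $\mu$ as in Theorem~\ref{main}. The set $c$ has order
type $\omega_1$ and $\min c>\aleph_2$. By (P1) we have $\pcf(c)\cap\mu=c$.
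Since $\mu$ is singular, $\mu\notin\pcf(c)$. Use (P4) to choose transitive
generators $B_\theta\subseteq c$, $\theta\in c$, for the set $c$. For finite
$F\subseteq c$ put
\[
B(F)=\bigcup_{\theta\in F}B_\theta.
\]
By (P5),
\begin{equation}\label{cover}
\mbox{every member of $J_{\leq\mu}[c]$ is contained in some $B(F)$.}
\end{equation}
Let $a_0=a\cap\mu$. This is a countable subset of $c$.

\begin{Lemma}\label{trace}
If $\theta\in c$ is greater than every element of the finite set
$F\subseteq c$, then $\theta\notin B(F)$ and
$a_0\cap B_\theta\not\subseteq B(F)$.
\end{Lemma}
\prf
By (P3), $\theta\notin\pcf(B(F))$. In particular $\theta\notin B(F)$.
Since $\theta\in\pcf(a)$ and $\theta<\mu$, we have $\theta\in\pcf(a_0)$.
By (P3) again, $\theta\notin\pcf(a_0\setminus B_\theta)$. Hence
$\theta\in\pcf(a_0\cap B_\theta)$, and $a_0\cap B_\theta$ cannot be a subset
of $B(F)$.
\qedof{Lemma \ref{trace}}

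Let $Q$ be the set of all pairs $(s,F)$ of finite subsets of $c$, ordered by
\[
(s',F')\leq(s,F)\quad\Longleftrightarrow\quad
s\subseteq s',\ \ F\subseteq F'\ \mbox{ and }\
(s'\setminus s)\cap B(F)=\emptyset.
\]
This is a partial ordering of size $\aleph_1$.

\begin{Lemma}\label{ccc}
$Q$ satisfies the ccc.
\end{Lemma}
\prf
Let $(s_\xi,F_\xi)$, $\xi<\omega_1$, be conditions. We may assume that the
sets $s_\xi$ form a $\Delta$-system with root $r$. Put
$t_\xi=s_\xi\setminus r$. These sets are pairwise disjoint, and the proper
initial segments of $c$ are countable. After thinning out again, we may
therefore assume that for $\eta<\xi$ every element of $t_\xi$ is greater than
every element of $F_\eta$. By Lemma~\ref{trace},
\begin{equation}\label{up}
t_\xi\cap B(F_\eta)=\emptyset\quad\mbox{for }\eta<\xi.
\end{equation}

For finite $u\subseteq a_0$ let
$E_u=\{\xi<\omega_1:u\cap B(F_\xi)=\emptyset\}$. There are only countably many
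such $u$. So we can choose $\zeta<\omega_1$ which belongs to no countable
$E_u$. Let $\eta=\zeta+1$. For each $\theta\in t_\eta$, use
Lemma~\ref{trace} to pick
\[
\sigma_\theta\in(a_0\cap B_\theta)\setminus B(F_\zeta).
\]
Let $u=\{\sigma_\theta:\theta\in t_\eta\}$. Then $\zeta\in E_u$, so $E_u$ is
uncountable. Take $\xi\in E_u$ above $\eta$.

If some $\theta\in t_\eta$ belonged to $B(F_\xi)$, transitivity would give
$\sigma_\theta\in B_\theta\subseteq B(F_\xi)$, contrary to $\xi\in E_u$. Thus
$t_\eta\cap B(F_\xi)=\emptyset$. Together with (\ref{up}), this shows that
$(s_\eta\cup s_\xi,F_\eta\cup F_\xi)$ extends both $(s_\eta,F_\eta)$ and
$(s_\xi,F_\xi)$.
\qedof{Lemma \ref{ccc}}

\prfof{Theorem \ref{main}}
For every $\theta\in c$, the sets
\begin{equation}\label{dense}
\{(s,F):\theta\in F\}\quad\mbox{and}\quad
\{(s,F):s\not\subseteq\theta\}
\end{equation}
are dense in $Q$, the second by Lemma~\ref{trace}. Let $G$ be a filter which
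meets all of them, and put $X=\bigcup\{s:(s,F)\in G\}$. Then $X$ is unbounded
in $c$. For every finite $F\subseteq c$ there is $(s,F')\in G$ with
$F\subseteq F'$, and then $X\cap B(F)\subseteq s$. By (\ref{cover}), $X$ has
finite intersection with every member of $J_{\leq\mu}[c]^V$.

i) Let $G$ be generic. By Lemma~\ref{ccc}, cofinalities are preserved and
$|X|=\aleph_1$. Given $\mu$ functions in $\prod X$, extend them by zero to
$c$ and apply Lemma~\ref{preserve}. The restriction of the resulting function
to $X$ bounds each of them strictly modulo a finite set. So $X$ witnesses
$(D_\mu)$ in $V[G]$.

ii) Under $\MA(\aleph_1)$, the finite support product of $\omega$ copies of
$Q$ is ccc. For every $\theta\in c$, the conditions having $\theta$ in the
first component of some coordinate form a dense set, since we may put
$(\{\theta\},\emptyset)$ on an unused coordinate. Take a filter which meets
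these sets and meets the sets (\ref{dense}) on every coordinate. It yields
uncountable sets $X_n$, $n<\omega$, with union $c$, none of which has an
infinite subset in $J_{\leq\mu}[c]$.
\qedof{Theorem \ref{main}}

We next record the consequences of $(D_\lambda)$ that we need. They are
essentially in \cite[\S6]{sh410} and \cite[\S3]{fss1}, and we include the
short proofs. As usual, $\Fr\kappa$ is the free Boolean algebra on $\kappa$
generators.

\begin{Prop}\label{consequences}
Assume $(D_\lambda)$.
\begin{itemize}
\item[i)] There is a sequence of length $\lambda^+$ in
${}^{\omega_1}\lambda$ which is strictly increasing modulo finite sets.
\item[ii)] There is a strongly almost disjoint family of $\lambda^+$ subsets
of $\lambda$.
\item[iii)] If $\calF$ is a family of at most $\lambda$ countable subsets of
$\lambda$, then some $Y\in[\lambda]^{\aleph_1}$ has finite intersection with
every member of $\calF$. In particular $\stick_\lambda>\lambda$.
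\item[iv)] Every Boolean algebra of size $\lambda$ which contains
$\Fr\lambda$ has a homomorphism onto $\Fr\omega_1$.
\end{itemize}
\end{Prop}
\prf
Let $X$ be a witness, and identify $\lambda$ with $X\times\lambda$ when
convenient.

For i), choose $f_\alpha\in\prod X$ recursively for $\alpha<\lambda^+$, each
strictly above its predecessors modulo finite sets. The graphs of these
functions give ii).

For iii), associate with each $x\in\calF$ the function $g_x\in\prod X$ given
by $g_x(\theta)=\sup\{\alpha<\theta:(\theta,\alpha)\in x\}$. Let $Y$ be the
graph of a strict upper bound of all $g_x$ modulo finite sets.

For iv), let $A$ be such an algebra. Identify $\Fr\lambda$ with the algebra
of clopen subsets of ${}^\lambda2$. By Sikorski's extension theorem, its
inclusion in the regular open algebra extends to a homomorphism
$h:A\to\RO({}^\lambda2)$. Each value of $h$ depends on a countable set of
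coordinates. Choose $Y$ as in iii) for these sets. Then each value of $h$ is
a finite union of sets $U\times C$, where
$U\in\RO({}^{\lambda\setminus Y}2)$ and $C\subseteq{}^Y2$ is clopen. Thus $h$
maps into the free product of $\RO({}^{\lambda\setminus Y}2)$ and $\Fr Y$.
An ultrafilter on the first factor defines a retraction of this product onto
$\Fr Y$. Its composition with $h$ is onto, because
$\Fr Y\subseteq\ran(h)$.
\qedof{Proposition \ref{consequences}}

\section{Pcf and the stick numbers}

We need one more theorem of Shelah; see \cite[\S5]{am}. Fix a sufficiently
large regular $\chi$ and a well-ordering $<^*$ of $H(\chi)$. A {\it chain} is
a continuous increasing sequence $(M_i)_{i<\omega_1}$ of elementary submodels
of $(H(\chi),\in,<^*)$ of size $\aleph_1$ such that
$\omega_1+1\subseteq M_0$ and $(M_j)_{j\leq i}\in M_{i+1}$ for all $i$. Its
{\it characteristic function} sends a regular $\theta>\aleph_1$ to
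$\sup(\theta\cap\bigcup_iM_i)$, which is less than $\theta$.
\begin{itemize}
\item[(P6)] Let $d$ be a nonempty countable set of regular cardinals above
$\aleph_1$. Let $\calF_d$ be the set of restrictions to $d$ of
characteristic functions of chains with $d\in M_0$. Then
$|\calF_d|\leq\max\pcf(d)$.
\end{itemize}
We also put $\calF_\emptyset=\{\emptyset\}$.

\begin{Prop}\label{tame}
If $(T_\lambda)$ holds, then $\stick_\lambda=\max(\stick,\lambda)$.
\end{Prop}
\prf
Let $\nu=\max(\stick,\lambda)$. For $0<\alpha\leq\lambda$ fix an increasing
cofinal map $C_\alpha:\cf(\alpha)\to\alpha$, where successor ordinals have
cofinality $1$. Let $N$ be an elementary submodel of a sufficiently large
$H(\chi')$ such that $|N|=\nu$, $\nu+1\subseteq N$, and $N$ contains the maps
$\alpha\mapsto C_\alpha$ and $d\mapsto\calF_d$ (for $d\subseteq\lambda+1$).
Every member of $N$ of size at most $\nu$ is a subset of $N$. Fix an
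injection $y:\omega_1\to\lambda$. It suffices to find a countably infinite
subset of $\ran(y)$ which belongs to $N$.

Let $W={}^{<\omega}\omega_1$. An {\it approximation} is a triple $(S,e,f)$
such that:
\begin{itemize}
\item[a)] $S\subseteq\omega_1$, and $e:S\to W$ is injective;
\item[b)] $f:S\to\lambda+1$, and $y(i)\leq f(i)$ for all $i\in S$;
\item[c)] for every $\gamma<\omega_1$ there is a countable partial function
$g\in N$ from $W$ to $\lambda+1$ such that $g(e(i))=f(i)$ for all
$i\in S\cap\gamma$.
\end{itemize}
One approximation is given by $S=\omega_1$, $e(i)=\langle i\rangle$ and
$f(i)=\lambda$. The restriction of an approximation to a subset of $S$ is
again an approximation.

\begin{Claim}\label{descent}
Let $(S,e,f)$ be an approximation with $y(i)<f(i)$ for all $i\in S$. Then
$S$ is a union of countably many sets $S'$, each of which carries an
approximation $(S',e',f')$ with $f'(i)<f(i)$ for all $i\in S'$.
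\end{Claim}
\prf
For $i\in S$ let $\theta(i)=\cf(f(i))$, and choose $\xi(i)<\theta(i)$ with
$y(i)\leq C_{f(i)}(\xi(i))$. For $\gamma<\omega_1$ let $g_\gamma$ be as in c).

First consider $S'=\{i\in S:\theta(i)\leq\omega_1\}$. Put
\[
e'(i)=e(i)^\frown\langle\xi(i)\rangle,\qquad f'(i)=C_{f(i)}(\xi(i)).
\]
To check c) at $\gamma$, take $\delta<\omega_1$ above $\xi(i)$ for all
$i\in S'\cap\gamma$. The function
\[
w^\frown\langle\xi\rangle\mapsto C_{g_\gamma(w)}(\xi)
\qquad(w\in\dom(g_\gamma),\ \xi<\min(\delta,\cf(g_\gamma(w))))
\]
is countable, belongs to $N$, and is as required.

By $(T_\lambda)$, the rest of $S$ is a union of countably many sets $S'$ such
that, for every $\gamma<\omega_1$, the set
$u_\gamma=\{\theta(i):i\in S'\cap\gamma\}$ satisfies
$\pcf(u_\gamma)\subseteq\lambda+1$. Fix one such $S'$. The countable set
\[
b_\gamma=\{\cf(g_\gamma(w)):w\in\dom(g_\gamma)\}\setminus(\omega_1+1)
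\]
belongs to $N$ and includes $u_\gamma$. Apply (P5) to a sequence of
generators for $b_\gamma$ which lies in $N$. Since $\lambda+1\subseteq N$, we
obtain $d_\gamma\in N$ such that
\[
u_\gamma\subseteq d_\gamma\subseteq b_\gamma\quad\mbox{and}\quad
\pcf(d_\gamma)\subseteq\lambda+1.
\]
(If $u_\gamma$ is empty, take $d_\gamma=\emptyset$.) By (P6),
$\calF_{d_\gamma}\subseteq N$.

Choose a chain whose first model contains every $d_\gamma$ and every
$\xi(i)$ as an element, and let $h$ be its characteristic function. Then
$\xi(i)\leq h(\theta(i))<\theta(i)$ for $i\in S'$, and
$h\restr d_\gamma\in N$ for all $\gamma$. For $i\in S'$ put
\[
e'(i)=e(i),\qquad f'(i)=C_{f(i)}(h(\theta(i))).
\]
Then $y(i)\leq f'(i)<f(i)$. Condition c) at $\gamma$ is witnessed by
\[
w\mapsto C_{g_\gamma(w)}\bigl(h(\cf(g_\gamma(w)))\bigr)
\qquad(w\in\dom(g_\gamma),\ \cf(g_\gamma(w))\in d_\gamma).
\]
This function belongs to $N$, since $g_\gamma$ and $h\restr d_\gamma$ do.
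\qedof{Claim \ref{descent}}

Suppose that for every approximation the set $E=\{i\in S:f(i)=y(i)\}$ were
countable. Let $\calA_0$ consist of one approximation with domain $\omega_1$.
Obtain $\calA_{k+1}$ by applying the claim to the restriction to
$S\setminus E$ of each member of $\calA_k$. Each $\calA_k$ is countable, so
some $i<\omega_1$ lies in none of the sets $E$ which occur. Following this
$i$ through the construction gives an infinite descending sequence of
ordinals, which is impossible.

Hence there is an approximation $(S,e,f)$ with $S$ uncountable and
$f=y\restr S$. Since $|W|=\aleph_1$, the model $N$ contains a family of
$\stick$ countably infinite sets such that every uncountable subset of $W$
includes one of them. This family is a subset of $N$. So there is a countably
infinite $x\subseteq e[S]$ with $x\in N$. Take $\gamma$ with
$x\subseteq e[S\cap\gamma]$, and take $g$ as in c). Then
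$g[x]=y[e^{-1}[x]]$ is a countably infinite subset of $\ran(y)$ and belongs
to $N$.
\qedof{Proposition \ref{tame}}

\begin{Prop}\label{wild}
Let $\kappa=2^{\aleph_1}\leq\lambda$, and suppose that $(T_\lambda)$ fails.
Then a proper partial ordering of size at most $\kappa$ adds a witness $X$ to
$(D_\lambda)$ with $\min X>\kappa$.
\end{Prop}
\prf
Let $b$ be a counterexample to $(T_\lambda)$. Every member of
$\pcf(b\cap(\kappa+1))$ is at most $\kappa^{\aleph_1}=\kappa$. We may
therefore discard this part of $b$ and assume $\min b>\kappa$. Let $I$ be the
ideal of countable members of $J_{\leq\lambda}[b]$. Let $\calJ$ be the
$\sigma$-ideal generated by those subsets of $b$ all of whose countable
subsets lie in $I$. Then $\calJ$ contains all singletons, and
$b\notin\calJ$. In particular $|b|=\aleph_1$. For the definition of the
forcing, identify $b$ with $\omega_1$ by any bijection.

A condition in $R$ is a triple $p=(s_p,d_p,\calN_p)$ such that:
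\begin{itemize}
\item[a)] $s_p\subseteq\omega_1$ is finite and $d_p\in I$;
\item[b)] $\calN_p$ is a finite $\in$-chain of countable elementary submodels
of $(H(\omega_2),\in,I,\calJ)$;
\item[c)] for any $x<x'$ in $s_p$, some $M\in\calN_p$ contains $x$ but not
$x'$;
\item[d)] if $M\in\calN_p$ and $x\in s_p\setminus M$, then
$x\notin\bigcup(\calJ\cap M)$.
\end{itemize}
Let $q\leq p$ if each component of $q$ includes the corresponding component
of $p$ and $(s_q\setminus s_p)\cap d_p=\emptyset$. We have
$R\subseteq H(\omega_2)$, so $|R|\leq\kappa$.

\begin{Claim}\label{proper}
$R$ is proper.
\end{Claim}
\prf
Let $M^*$ be a countable elementary submodel of a large $H(\chi)$ containing
$I$, $\calJ$, $R$ and a condition $p$. Put $M=M^*\cap H(\omega_2)$. We show
that $q=(s_p,d_p,\calN_p\cup\{M\})$ is $M^*$-generic. Let $D\in M^*$ be dense,
and let $r\leq q$ belong to $D$. We must find $r'\in D\cap M^*$ compatible
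with $r$.

Let $x=\langle x_0,\ldots,x_{n-1}\rangle$ enumerate $s_r\setminus M$ in
increasing order. Let $A_n$ be the set of $z\in{}^n\omega_1$ for which some
$r'\in D$ satisfies
\begin{equation}\label{copy}
s_{r'}=(s_r\cap M)\cup\ran(z)\quad\mbox{and}\quad
\calN_{r'}\supseteq\calN_r\cap M.
\end{equation}
By downward recursion on $k<n$, define
\[
Z(u)=\{\alpha:u^\frown\langle\alpha\rangle\in A_{k+1}\}
\ \mbox{ for }u\in{}^k\omega_1,\qquad
A_k=\{u\in{}^k\omega_1:Z(u)\notin\calJ\}.
\]
All the sets $A_k$ belong to $M^*\cap H(\omega_2)=M$.

We check that $x\restr k\in A_k$ for all $k\leq n$. For $k=n$ this is
witnessed by $r$. Suppose it holds for $k+1$. There is $M'\in\calN_r$ which
includes $M$ and contains $x_0,\ldots,x_{k-1}$ but not $x_k$: take $M'=M$ if
$k=0$, and use c) otherwise. The set $Z(x\restr k)$ belongs to $M'$ and
contains $x_k$. By d), it is not in $\calJ$. Thus $x\restr k\in A_k$.

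In particular the empty sequence is in $A_0$. We now choose
$z_0,\ldots,z_{n-1}$ in $M\setminus d_r$ so that
$\langle z_0,\ldots,z_{k-1}\rangle\in A_k$ for each $k$. Given the first $k$
terms, the set $Z(\langle z_0,\ldots,z_{k-1}\rangle)$ belongs to
$M\setminus\calJ$. By elementarity it has a countable subset
$v\in M\setminus I$. Then $v\subseteq M$ and $v\not\subseteq d_r$, so we can
take $z_k\in v\setminus d_r$.

By elementarity, choose $r'\in D\cap M^*$ satisfying (\ref{copy}) for this
$z$. The models of $r'$ belong to $M$ and include all models of $r$ below
$M$. The model $M$ separates $s_{r'}$ from $\ran(x)$. For a model of $r'$ and
a point $x_k$, clause d) follows from the same clause for $M$. The points of
$s_{r'}$ belong to all models of $r$ from $M$ on. So the componentwise union
of $r$ and $r'$ is a condition. It extends $r$ because
$\ran(z)\cap d_r=\emptyset$. It extends $r'$ because $d_{r'}\subseteq M$ and
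$\ran(x)\cap M=\emptyset$.
\qedof{Claim \ref{proper}}

Let $G$ be $R$-generic and let $X=\bigcup_{p\in G}s_p$. Given $p$ and
$\gamma<\omega_1$, we can extend $p$ by adding a model $M$ containing $p$ and
$\gamma$, together with a point outside $\bigcup(\calJ\cap M)$. Such a point
exists because $\calJ$ is a proper $\sigma$-ideal. It lies outside $M$, and
hence above $\gamma$ and outside $d_p$. Therefore $X$ is uncountable.

We can also add any member of $I$ to $d_p$. So $X$ has finite intersection
with every member of $I$. If $Z\in J_{\leq\lambda}[b]^V$, then
$X\cap Z\cap\gamma$ is finite for every $\gamma<\omega_1$, and hence
$X\cap Z$ is finite. Since $|R|<\min b$, Lemma~\ref{preserve} shows, as in
the proof of Theorem~\ref{main}, that $X$ witnesses $(D_\lambda)$.
\qedof{Proposition \ref{wild}}

\section{Independence of the equation $\stick=\stick'$}

For an uncountable cardinal $\lambda$, let $P_\lambda$ be the pseudo-product
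of $\lambda$ copies of $\Fn(\omega_1,2)$. Its conditions are the functions
$p:\lambda\to\Fn(\omega_1,2)$ whose support $\{i:p(i)\neq\emptyset\}$ is
countable. We put $q\leq p$ if $q(i)\supseteq p(i)$ for all $i$, and
$q(i)=p(i)$ for all but finitely many $i$ in the support of $p$. By
\cite[\S2 and Proposition 3.1]{fss2}, under CH the ordering $P_\lambda$
preserves $\aleph_1$, has the $\aleph_2$-cc, and forces $\stick=\lambda$.
The next proposition is a variant of \cite[Propositions 3.4 and 3.5]{fss2}.

\begin{Prop}\label{force}
Suppose that $X$ witnesses $(D_\lambda)$ and $\min X>2^{\aleph_0}$. Then
$(D_\lambda)$ and CH hold in a forcing extension. In a further extension,
$(D_\lambda)$ holds and $\aleph_2=\stick''<\stick=\lambda<\stick'$.
\end{Prop}
\prf
Collapse $2^{\aleph_0}$ to $\aleph_1$ with countable conditions. This forcing
has size $2^{\aleph_0}$ and forces CH. Then force with $P_\lambda$. By
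Lemma~\ref{preserve}, $X$ remains a witness after each step. In particular
$\lambda>\aleph_2$ in the final model. There we have $\stick=\lambda$, while
$\stick_\lambda>\lambda$ by Proposition~\ref{consequences}. Since
$\stick'\geq\stick$, it follows that $\stick'>\lambda$.

To compute $\stick''$, work in the intermediate model of CH. Suppose that $p$
forces $\dot y\in[\omega_2]^{\aleph_2}$. Choose distinct ordinals
$\beta_\alpha$ and conditions $q_\alpha\leq p$, for $\alpha<\omega_2$, such
that $q_\alpha$ forces $\beta_\alpha\in\dot y$. By CH we may assume that the
supports form a $\Delta$-system and that the conditions agree on its root.
The coordinatewise union of the $q_n$, $n<\omega$, extends each $q_n$. It
forces $\{\beta_n:n<\omega\}\subseteq\dot y$. The intermediate model has only
$\aleph_2$ countable subsets of $\omega_2$, so $\stick''\leq\aleph_2$ in the
final model. Finally, $\stick''=\aleph_1$ would imply $\stick=\aleph_1$.
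\qedof{Proposition \ref{force}}

\prfof{Theorem \ref{criterion}}
Part i) is Proposition~\ref{tame}. For ii), let $\kappa=2^{\aleph_1}$ and
apply Proposition~\ref{wild}. After a proper forcing of size at most $\kappa$,
the continuum is at most $(\kappa^{\aleph_0})^V=\kappa$, which is below
$\min X$. So Proposition~\ref{force} applies.
\qedof{Theorem \ref{criterion}}

The following theorem shows that no special feature of Gitik's model is
needed.

\begin{Thm}\label{general}
Suppose that $a$ is a set of regular cardinals such that $2^{|a|}<\min a$ and
$|\pcf(a)|>|a|$. Then each of the two statements in Corollary~\ref{con} holds
in some set forcing extension.
\end{Thm}
\prf
The set $a$ is infinite. We may remove from it the finitely many cardinals
up to $|a|^{++}$. Collapse $|a|$ to $\omega$ with finite conditions. This
forcing has size $|a|$, and afterwards the continuum is at most
$(2^{|a|})^V<\min a$.

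Every new function in $\prod a$ is bounded pointwise by an old one. Hence, if
$U$ is an old ultrafilter on $a$ with $\cf(\prod a/U)=\theta$, every new
ultrafilter extending $U$ also gives cofinality $\theta$. So in the extension
$a$ is countable, $\min a>\aleph_2$, and $\pcf(a)$ is uncountable.

Now apply Theorem~\ref{main}\,i). A ccc forcing of size $\aleph_1$ does not
change the size of the continuum. We thus obtain a witness $X$ to $(D_\mu)$
with $\min X>2^{\aleph_0}$. Propositions~\ref{force} and \ref{consequences}
give both conclusions.
\qedof{Theorem \ref{general}}

\prfof{Corollary \ref{con}}
Apply Theorem~\ref{general} in the model of Theorem~\ref{gitik}.
\qedof{Corollary \ref{con}}

CH implies $\stick=\stick'=\aleph_1$. Given Theorem~\ref{gitik}, the equation
$\stick=\stick'$ is therefore independent of ZFC. Also, by
Proposition~\ref{consequences}\,iv), in the model of
Corollary~\ref{con}\,ii) every Boolean algebra of size $\stick$ which
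contains $\Fr\stick$ maps onto $\Fr\omega_1$. In contrast,
\cite[Proposition 4.1]{fss1} constructs an algebra of size $\stick'$ which
contains $\Fr\stick'$ and has no such quotient. So $\stick'$ cannot be
replaced by $\stick$ in that result.

The least cardinal at which $(D_\lambda)$ could hold is $\aleph_{\omega_1}$.
Here Theorem~\ref{main} gives a combinatorial form of the problem whether a
countable power can jump over $\aleph_{\omega_1}$; compare
\cite[Problem 1.1]{sh666}.

\begin{Cor}\label{first}
Assume $\MA(\aleph_1)$ and $2^{\aleph_0}<\aleph_{\omega_1}$. The following
are equivalent:
\begin{itemize}
\item[i)] $\aleph_\delta^{\aleph_0}>\aleph_{\omega_1}$ for some
$\delta<\omega_1$;
\item[ii)] $(D_{\aleph_{\omega_1}})$ holds;
\item[iii)] $\aleph_{\omega_1}$ carries a strongly almost disjoint family of
size $\aleph_{\omega_1+1}$.
\end{itemize}
\end{Cor}
\prf
Assume i). We may take $\delta$ to be a limit ordinal with
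$\aleph_\delta>2^{\aleph_0}$. Let $a$ be the set of regular cardinals in
$(2^{\aleph_0},\aleph_\delta)$. By Shelah's theorems on intervals of regular
cardinals (see \cite{bm}), $\pcf(a)$ consists of all regular cardinals in
$(2^{\aleph_0},\aleph_\delta^{\aleph_0}]$. Since
$2^{\aleph_0}\geq\aleph_2$, Theorem~\ref{main}\,ii) applies with
$\mu=\aleph_{\omega_1}$ and gives ii).

By Proposition~\ref{consequences}, ii) implies iii). Finally, assume iii),
and choose a countably infinite subset of each member of the family. These
subsets are distinct, and each is bounded in $\aleph_{\omega_1}$. So
$\aleph_{\omega_1+1}$ of them lie in one $\aleph_\delta$ with
$\delta<\omega_1$. This gives i).
\qedof{Corollary \ref{first}}

We do not know whether a cardinal $\lambda\geq2^{\aleph_2}$ can carry
$\lambda^+$ sets of size $\aleph_2$ with pairwise finite intersections, or
whether $\stick<\stick'$ is possible with $\stick$ regular.

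\end{document}
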